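\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On the minimax length of post-selection confidence intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gaussian regression with $p$ covariates, confidence intervals that remain valid after every
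model selection rule are wider than the classical ones by the Post-Selection Inference (PoSI)
constant. This factor can be of order $\sqrt p$, as for Scheff\'e's intervals.

We show that no given selection rule requires such a factor. For each design and each measurable
rule, there exist uniformly valid intervals whose inflation factor is $O(p^{3/8}\log^{1/4}p)$. The
rule is run on the full data, without splitting or randomization, and the mean is arbitrary.
Conversely, some rules force a factor of order $p^{1/3}$ on all valid procedures, and the exponent
$3/8$ is exact for estimating a selected contrast under quartic loss. Lists of $J$ rules can always
be covered with a factor $o(\sqrt p)$ if and only if $\log J=o(\sqrt p)$. For $s$-sparse models
under a Restricted Isometry Property, the upper bound of Bachoc, Blanchard and Neuvial is rate
optimal among all procedures when $s\le p^{2/3-\eta}$, and can be improved by a power of $p$ when
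$s\ge p^{3/4+\eta}$.
\end{abstract}

\section{Introduction}

When the data that are used to fit a regression model have also served to choose it, the classical
confidence intervals lose their coverage. Three kinds of remedy have been developed. One can
condition on the selection event \cite{Fithian14,Lee16}, one can hide part of the information from
the selection step by splitting or randomizing the data \cite{Rasines23,Tian18,ZrnicJordan23}, or
one can cover the coefficients of all candidate models at once \cite{BLP19,Berk13,Kuchi20}. The
third remedy, due to \cite{Berk13}, leaves the selection rule untouched and guarantees the length
of the intervals whatever that rule is. It multiplies the standard errors by a number $K(X,\cM)$,
the PoSI constant, which depends on the $n\times p$ design matrix $X$ and on the set $\cM$ of
candidate models.

The size of $K(X,\cM)$ is usually read as the cost of inference after an arbitrary selection. It is
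$O(\sqrt p)$ by Scheff\'e's method, and \cite{Berk13} gives designs for which it has this order.
For models with at most $s$ covariates and designs with a Restricted Isometry Property (RIP) of
constant $\delta\le1/2$, the bound $O(\sqrt{\log p}+\delta\sqrt{s\log(ep/s)})$ is proved in
\cite{BBN18}, together with a matching lower bound in many regimes. These lower bounds concern one
particular family of intervals. They leave open the underlying statistical question: given a
selection rule, how short can valid intervals be? The question of exploiting the knowledge of the
rule is raised, for the lasso, at the end of \cite{BBN18}. For a rule that hunts for the most
significant coefficient over all models, one could expect that nothing can be gained, since the PoSI
intervals then have exact coverage at the null \cite{Berk13}.

In this paper, we prove that the order $\sqrt p$ is never needed for a given rule. Let $L^*(p,J)$
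be the inflation factor of the best valid intervals for a list of $J$ selection rules, in the worst
case over the design, the list and the mean vector. At a fixed confidence level of at least $90\%$,
we obtain
\begin{equation}\label{eq:intro}
 c\min\big\{\sqrt p,\ (p\log 2J)^{1/3}\big\}\ \le\ L^*(p,J)\ \le\
 C\min\big\{\sqrt p,\ p^{3/8}(\log 2Jp)^{1/4}\big\}.
\end{equation}
Only measurability is asked of the rules. Thus a single rule may cost a power of $p$, but always a
smaller power than Scheff\'e's, and Scheff\'e's order becomes necessary exactly when $\log J$
reaches the order $\sqrt p$. For interval length with $J=1$, we do not close the gap between the
exponents $1/3$ and $3/8$. For the fourth moment of the estimation error, we show that $3/8$ is the
exact exponent. We also obtain versions of both bounds under RIP conditions.

The upper bound compares the statistician with one who holds an additional, independent sample of
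relative size $\varepsilon$. Such a sample would make inference after selection easy. On the other
hand, under any prior it moves the posterior mean very little, because it is almost redundant in
the sense of Le Cam \cite{Axelrod20,Axelrod24,LeCam74}. So the posterior mean is already accurate
in the selected direction, and the minimax theorem turns this into a frequentist guarantee. This is
an existence proof, and it does not provide an efficient algorithm. The lower bound uses
error-correcting codes at their decoding threshold.

Section~\ref{sec:setting} sets up the problem. The upper bounds are stated and compared with
earlier work in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bounds and the
optimality statements. Proofs are collected in the appendix.

\section{Settings and notation}\label{sec:setting}

\subsection{PoSI confidence intervals}

We work in the framework of \cite{Berk13}. The response follows the $\cN(\mu,\sigma^2I_n)$
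distribution, with $\mu\in\R^n$ unrestricted. The design $X$ is fixed, with nonzero columns
$X_1,\dots,X_p$ and rank $d\le\min(n,p)$. A model is a nonempty set $M\subset\{1,\dots,p\}$ such
that the submatrix $X_M$ has full column rank, and $\cM_s$ is the set of models with $|M|\le s$.
For $i\in M$, let $v_{M,i}^t$ be the row of $(X_M^tX_M)^{-1}X_M^t$ that corresponds to covariate
$i$. The targets of inference and the associated unit vectors are
\[
 \beta_{M,i}=v_{M,i}^t\mu,\qquad w_{M,i}=v_{M,i}/\norm{v_{M,i}}.
\]

The targets depend only on the projection of the mean on the column space of $X$. We identify this
space with $\R^d$, and from now on $Y$ and $\mu$ denote the projected response and mean:
\[
 Y=\mu+\sigma\xi,\qquad \mu\in\R^d,\qquad \xi\sim\cN(0,I_d).
\]
Everything else that is observed is gathered in a variable $U$ with values in a Euclidean space
$\cU$. We assume that $U$ is independent of $Y$, that its law does not depend on the projected
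mean, and that all its possible laws are dominated by one probability measure $\lambda$. This holds
when $U$ consists of the residual vector of the full model, an independent Gaussian sample and a
random seed. As in \cite{Berk13}, we assume that there is an estimator $\hat\sigma=\hat\sigma(U)$
with $r\hat\sigma^2/\sigma^2\sim\chi^2_r$ for some $r\ge1$. The value $r=\infty$ means that
$\sigma$ is known and $\hat\sigma=\sigma$.

For known $\sigma$, the PoSI constant $K(X,\cM,\alpha)$ is the $(1-\alpha)$-quantile of
\[
 \gamma_\cM=\max_{M\in\cM,\ i\in M}|w_{M,i}^t\xi|,
\]
and the PoSI intervals are $v_{M,i}^tY\pm K(X,\cM,\alpha)\,\sigma\norm{v_{M,i}}$. The RIP constant
$\delta(X,s)$ is the smallest $\delta$ such that, once the columns of $X$ are scaled to unit norm,
the Gram matrix of any $s$ or fewer columns has its eigenvalues in $[1-\delta,1+\delta]$. The main
theorem of \cite{BBN18} implies that
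\begin{equation}\label{eq:BBN}
 K(X,\cM_s,\alpha)\le C_\alpha\Big(\sqrt{\log 2p}+\delta\sqrt{s\log(ep/s)}\Big)
 \qquad\text{if }\delta(X,s)\le\delta\le1/2 .
\end{equation}
Here and below, $c$ and $C$ denote positive absolute constants and $C_\alpha$ depends only on
$\alpha$. Their values may change from line to line.

\subsection{Minimax length for a given selection rule}

A selection rule is a measurable map $\hat M=\hat M(Y,U)$ whose values are models. It is convenient
to treat the selection of arbitrary linear contrasts.

\begin{definition}\label{def:L}
A \emph{contrast rule of size $k$} is a family $w=(w_1,\dots,w_k)$ of measurable maps from
$\R^d\times\cU$ to the unit ball of $\R^d$. Intervals $I_j=I_j(Y,U)$ are \emph{valid for $w$} if,
for all values of the parameters,
\[
 \P\big(w_j(Y,U)^t\mu\in I_j\text{ for all }j\le k\big)\ge1-\alpha .
\]
When $\sigma=1$ is known, the \emph{minimax half-length} of $w$ is
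\[
 L(w)=\inf_{(I_j)\text{ valid}}\ \sup_\mu\ \E\max_{j\le k}|I_j|/2 .
\]
\end{definition}

Selection rules $\hat M_1,\dots,\hat M_J$ with values in $\cM_s$ define a contrast rule of size
$Js$, made of the vectors $w_{\hat M_j,i}$ for $j\le J$ and $i\in\hat M_j$, with repetitions if
necessary. We write $L(X;\hat M_1,\dots,\hat M_J)$ for its minimax half-length. An interval for
$w_{M,i}^t\mu$ becomes an interval for $\beta_{M,i}$ when multiplied by $\norm{v_{M,i}}$, so $L$ is
measured in standard errors, like $K$. For $J=1$, validity is the post-selection guarantee of
\cite{Berk13}. For $J>1$, the analyst may in addition choose among the $J$ rules in any way after
seeing the data.

Suppose that a family of intervals $(I_{M,i})_{i\in M\in\cM}$ is built without knowledge of the
rule and is valid for all rules. Then it has simultaneous coverage, since for each $\mu$ one of the
rules selects a model with a missed target whenever there is one \cite{Berk13,Kuchi20}. Under this
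requirement the PoSI intervals cannot be improved, by a standard argument.

\begin{proposition}\label{prop:universal}
Let $\sigma=1$ and $\alpha<1/2$. Suppose that for all $\mu$ the intervals $I_{M,i}$ cover all the
$w_{M,i}^t\mu$, $i\in M\in\cM$, simultaneously with probability at least $1-\alpha$. Let $H$ be
their largest half-length. Then $\sup_\mu\E H\ge\alpha K(X,\cM,2\alpha)$. If $H$ is constant, then
$H\ge K(X,\cM,\alpha)$.
\end{proposition}

Shorter intervals must therefore depend on the rule. Moreover, changing the multiplier of the least
squares intervals is not enough, as is seen from the rule that maximizes $|w_{M,i}^tY|$ at $\mu=0$.
We shall move their centers.

\section{Upper bound for arbitrary selection rules}\label{sec:upper}

\subsection{Main result}

The least squares estimator $Y$ can have an error of order $\sigma\sqrt d$ in a selected direction.
The following theorem shows that another estimator always does polynomially better.

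\begin{theorem}\label{thm:main}
Let $\sigma$ be known and let $w$ be a contrast rule of size $k$ in $\R^d$. There is a measurable
estimator $\hat\mu(y,u)$ such that, for $\lambda$-almost every $u$ and every $\mu\in\R^d$, the
error $\Delta=\max_{j\le k}|w_j(Y,u)^t(\hat\mu(Y,u)-\mu)|$ satisfies
\begin{align}
 \E\Delta^2&\le 129\,\sigma^2d^{3/4}\sqrt{\log 2k},\label{eq:two}\\
 \E\Delta^4&\le C\sigma^4d^{3/2}\log(ekd)\log(ed).\label{eq:four}
\end{align}
\end{theorem}

We deduce confidence intervals, now allowing for an unknown variance. Let
\[
 \Psi(d,k,r)=d^{3/8}(\log 2k)^{1/4}+\sqrt{d/r}.
\]

\begin{theorem}\label{thm:ci}
Let $\alpha\in(0,1)$ and $1\le r\le\infty$. For every contrast rule $w$ of size $k$, there is an
estimator $\hat\mu(Y,U)$ such that the intervals $w_j^t\hat\mu\pm C_\alpha\hat\sigma\Psi(d,k,r)$
are valid for $w$.

In particular, for every design $X$ of rank $d$ and all selection rules $\hat M_1,\dots,\hat M_J$
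with values in $\cM_s$, there is an estimator $\hat\mu$ such that, for all $\mu$ and $\sigma$, with
probability at least $1-\alpha$,
\[
 \beta_{M,i}\in\Big[v_{M,i}^t\hat\mu\pm C_\alpha\,\hat\sigma\norm{v_{M,i}}\,\Psi(d,Js,r)\Big]
 \qquad\text{for all }M\in\{\hat M_1,\dots,\hat M_J\}\text{ and }i\in M .
\]
\end{theorem}

The term $\sqrt{d/r}$ can be dropped as soon as $r\ge d^{1/4}$. Since $s\le d$ may be assumed, the
inflation factor for one rule is then $O(d^{3/8}\log^{1/4}2d)$, however large $p$ is. It is
$O(d^{3/8})$ when a single contrast is reported, such as the most significant coefficient or the
post-selection predictor of \cite{BLP19}. The dependence on $J$ is weak: one estimator $\hat\mu$
gives a factor $o(\sqrt d)$ for all the rules that can be written with $o(\sqrt d)$ bits in a fixed
language.

Let us describe the proof of \eqref{eq:two} for $\sigma=k=1$. Draw $\mu$ from a prior and let $m$
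be the posterior mean. Let $m_\varepsilon$ be the posterior mean after a fictitious second
observation $Y'\sim\cN(\mu,\varepsilon^{-1}I_d)$. The rule does not see $Y'$, so the error of
$m_\varepsilon$ in the selected direction is $O(\varepsilon^{-1/2})$. Observing $Y'$ amounts to
dividing the noise variance by $1+\varepsilon$, which changes the law of the noise by only
$O(\varepsilon\sqrt d)$. The Bayes quadratic risk, which is at most $d$, therefore decreases by
$O(\varepsilon d^{3/2})$, and this decrease equals $\E\norm{m_\varepsilon-m}^2$. Hence the error of
$m$ in the selected direction is $O(\varepsilon^{-1/2}+\varepsilon^{1/2}d^{3/4})$, which is
$O(d^{3/8})$ for $\varepsilon=d^{-3/4}$. As this holds for all priors, it holds for a minimax
estimator.

Under a RIP condition, Theorem~\ref{thm:ci} needs to be applied only to the part of $w_{M,i}$ that
is orthogonal to $X_i$. This decomposition is the one behind \eqref{eq:BBN} in \cite{BBN18}.

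\begin{corollary}\label{cor:rip}
Let $\delta(X,s)\le\delta<1$. For all selection rules $\hat M_1,\dots,\hat M_J$ with values in
$\cM_s$, there are valid intervals for the selected coefficients $\beta_{M,i}$ with half-lengths
\[
 C_\alpha\,\hat\sigma\norm{v_{M,i}}\Big(\sqrt{\log 2p}+\delta\,\Psi(d,Js,r)\Big).
\]
\end{corollary}

\subsection{Comparison with earlier approaches}

Conditional intervals \cite{Fithian14,Lee16} also use the knowledge of the rule. Their coverage
holds given the selected model, which is more than we ask, but their expected length can be
infinite \cite{Kivaranovic21}. Hybrid intervals \cite{Andrews24} and locally simultaneous intervals
\cite{ZrnicFithian24} have unconditional coverage, as ours do. They are much shorter than
simultaneous intervals at favorable values of $\mu$, while their general worst-case guarantee is of
the order of the simultaneous length. Splitting, randomization and the methods of adaptive data
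analysis \cite{Rasines23,Tian18,Wang16,ZrnicJordan23} yield short intervals by restricting what the
rule sees, and so they change the selected model. We are not aware of an earlier bound
$o(\sqrt p)$ that holds for all designs, all unmodified rules and all means.

The ingredients of our proof have a long history. That posterior statements are unaffected by
selection is classical \cite{Dawid94}, and is the basis of empirical Bayes corrections for selected
means \cite{Casella12,Efron11}. The information in additional observations was studied by Le Cam
\cite{LeCam74}. The fact that a $d$-dimensional Gaussian sample can be enlarged by a fraction of
order $d^{-1/2}$ almost undetectably is the basic example of sample amplification
\cite{Axelrod20,Axelrod24}. Weak side observations are a standard tool for controlling posterior
correlations \cite{Montanari08,Reeves19}, usually on average over the noise level. Here we need a
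bound at the given noise level, for all priors.

\subsection{Applicability}

Our upper bounds describe what is statistically possible. The estimator $\hat\mu$ comes from a
compactness argument and depends on the rule as a function, not only on the model selected for the
observed data. With our constants, the intervals beat Scheff\'e's only for extremely large $d$.
They also offer no protection against an informal selection that falls outside the declared list.
For that purpose the PoSI intervals are optimal by Proposition~\ref{prop:universal}.

\section{Lower bound}\label{sec:lower}

In this section $\sigma=1$ is known and $\alpha\le1/10$ is fixed.

\subsection{Design matrices with a common factor}

For $2\le s\le p$ and $\delta\in(0,1)$, let $\tau=\delta/(8\sqrt s)$, and let $X^{(s,\delta)}$ be
the $p\times p$ matrix with columns
\[
 X_j=e_j+\tau e_p\quad(j<p),\qquad X_p=e_p,
\]
where $e_1,\dots,e_p$ is the canonical basis. As in the examples of \cite{BBN18,Berk13}, one
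covariate is equally correlated with many others. We write $\one_S$ for the indicator vector of a
set $S$.

\begin{lemma}\label{lem:design}
The design $X=X^{(s,\delta)}$ satisfies $\delta(X,s)\le\delta$ and
$K(X,\cM_s,\alpha)\ge c\,\delta\sqrt s$. If $M=S\cup\{p\}$ with $S\subset\{1,\dots,p-1\}$ and
$|S|\le s-1$, then
\[
 v_{M,j}=e_j\quad(j\in S),\qquad v_{M,p}=e_p-\tau\one_S,\qquad \norm{v_{M,p}}\le2 .
\]
\end{lemma}

Inference on the last coefficient thus amounts to inference on a sum of selected means.

\subsection{A lower bound for all valid intervals}

\begin{theorem}\label{thm:lower}
Let $2\le s\le p$, $\delta\in(0,1)$ and $X=X^{(s,\delta)}$.
\begin{enumerate}
\item[(a)] For every $J\ge1$, there are selection rules with values in $\cM_s$ such that
\[
 L(X;\hat M_1,\dots,\hat M_J)\ge c\,\delta\min\big\{\sqrt s,\ (p\log 2J)^{1/3}\big\}.
\]
\item[(b)] If $s\le p^{2/3}$, there is a selection rule with values in $\cM_s$ such that
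\[
 L(X;\hat M)\ge c\Big(\sqrt{\log p}+\delta\sqrt{s\log(ep/s^{3/2})}\Big).
\]
\end{enumerate}
\end{theorem}

In the proof, $\mu$ is made of independent blocks. Each block is a random codeword of norm about
$D$, scaled so that it is recovered from $Y$ about half of the time. By Gaussian isoperimetry, with
probability at least of order $1/D$ the posterior gives some codeword a mass between $1/4$ and
$1/2$. The contrast along that codeword is then uncertain by an amount of order $D$. Among about
$D$ blocks, one is likely to be in this state, and the rule selects it. A block uses about $D^2$
coordinates, which leads to $D^3\asymp p$. The use of isoperimetry to study decoding thresholds is
due to Tillich and Z\'emor \cite{Tillich04}.

With a single block, errors of order $\sqrt d$ occur with probability at least of order
$d^{-1/2}$. This shows that \eqref{eq:four} is optimal up to powers of $\log d$.

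\begin{proposition}\label{prop:quartic}
For all $d,k\ge1$, there is a contrast rule $w$ of size $k$ in $\R^d$ such that all estimators
$\hat\theta_1,\dots,\hat\theta_k$ satisfy
\[
 \sup_\mu\E\max_{j\le k}|\hat\theta_j-w_j^t\mu|^4\ge c\min\{d^2,\ d^{3/2}\log 2k\}.
\]
\end{proposition}

The order $d^2$ in this minimum is attained by least squares. We now combine our bounds on interval
length. Recall that $L^*(p,J)$ is the supremum of $L(X;\hat M_1,\dots,\hat M_J)$ over all designs
with $p$ columns and all lists of $J$ rules. Let $L^*_{\rm RIP}(p,s,\delta)$ be the supremum of
$L(X;\hat M)$ over all designs with $p$ columns and $\delta(X,s)\le\delta$, and all rules with
values in $\cM_s$.

\begin{corollary}[Optimality of the Scheff\'e and RIP-PoSI rates]\label{cor:opt}
Let $p\ge2$ and $\eta>0$.
\begin{enumerate}
\item[(i)] The bounds \eqref{eq:intro} hold, with $C=C_\alpha$. In particular, as $p\to\infty$,
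$L^*(p,J_p)=o(\sqrt p)$ if and only if $\log J_p=o(\sqrt p)$.
\item[(ii)] If $2\le s\le p^{2/3-\eta}$ and $0<\delta\le1/2$, then, up to factors depending only on
$\alpha$ and $\eta$,
\[
 L^*_{\rm RIP}(p,s,\delta)\asymp\sqrt{\log p}+\delta\sqrt{s\log p}.
\]
\item[(iii)] If $p^{3/4+\eta}\le s\le p$ and $X=X^{(s,1/2)}$, then every rule with values in
$\cM_s$ satisfies
\[
 L(X;\hat M)\le C_\alpha\,p^{-\eta/2}(\log p)^{1/4}K(X,\cM_s,\alpha).
\]
\end{enumerate}
\end{corollary}

So for small models, neither the knowledge of the rule nor the freedom to leave least squares
improves the rate \eqref{eq:BBN} in the worst case. For large models, the PoSI intervals can be too
long by a power of $p$ for every rule.

\section{Concluding remarks}

We have separated the cost of selecting a model from the cost of not knowing how it was selected.
The latter is the PoSI constant and can reach the order $\sqrt p$. The former lies, in the worst
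case and up to a logarithm, between $p^{1/3}$ and $p^{3/8}$.

The exact exponent at a fixed confidence level remains open. Our proofs tie it to a question about
Gaussian mixtures: over all priors on $\R^d$, how large can the posterior spread in the worst
direction be with probability bounded away from zero? Proposition~\ref{prop:quartic} shows that a
better upper bound cannot come from the fourth moment of the error.

It would also be useful to compute $\hat\mu$ efficiently for common rules such as forward stepwise
or best subset selection. Our lower bounds use rules designed to be difficult, and the common ones
may cost much less. Finally, samples from regular exponential families can be amplified at the
Gaussian rate when the sample size is large \cite{Axelrod24}, which suggests looking for an
extension to generalized linear models.

\appendix
\section*{Appendix}

\section{Gaussian estimates}\label{app:gauss}

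We use three classical facts, for which we refer to \cite{Bogachev98,BLM13}. Below,
$\xi\sim\cN(0,I_d)$, and $\norm{\cdot}_{L^\kappa}$ is the $L^\kappa$ norm of a random variable.
\begin{enumerate}
\item[(G1)] If $w_1,\dots,w_k$ are fixed vectors in the unit ball and $G=\max_j|w_j^t\xi|$, then
$\E G\le\sqrt{2\log 2k}$ and $\operatorname{Var}G\le1$. Hence $\E G^2\le\min(4\log 2k,d)$. Also,
$\norm{G}_{L^\kappa}\le k^{1/\kappa}\sqrt\kappa$ for $\kappa\ge2$.
\item[(G2)] (Isoperimetry.) If $F$ is $A$-Lipschitz and $\P(F(\xi)\le x)=1/2$, then
$\P(F(\xi)\le x+t)\ge\Phi(t/A)$ for $t\ge0$, where $\Phi$ is the standard normal distribution
function.
\item[(G3)] (Anderson's inequality.) For a centered Gaussian vector $Z$ and a fixed vector $x$,
$\P(\norm{Z-x}_\infty\le t)\le\P(\norm Z_\infty\le t)$.
\end{enumerate}

In the next two lemmas, $\mu$ is drawn from a finitely supported prior on $\R^d$, and
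\[
 Y=\mu+\xi,\qquad Y'=\mu+\xi'/\sqrt\varepsilon,\qquad m=\E[\mu\mid Y],\qquad
 m_\varepsilon=\E[\mu\mid Y,Y'],
\]
where $\varepsilon>0$, $\xi$ and $\xi'$ are standard Gaussian, and $\mu,\xi,\xi'$ are independent.

\begin{lemma}\label{lem:drop}
For all $\varepsilon>0$, $\E\norm{m_\varepsilon-m}^2\le7\varepsilon d^{3/2}$.
\end{lemma}

\begin{proof}
By orthogonality,
\begin{equation}\label{eq:pyth}
 \E\norm{m_\varepsilon-m}^2=\E\norm{\mu-m}^2-\E\norm{\mu-m_\varepsilon}^2 .
\end{equation}
This is at most $\E\norm{\mu-Y}^2=d$, so we may assume that $\varepsilon\sqrt d\le1/7$.

The statistic $\bar Y=(Y+\varepsilon Y')/(1+\varepsilon)$ is sufficient, so
$m_\varepsilon=\phi(\bar Y)$ for a bounded continuous function $\phi$. The noise $\bar Y-\mu$ is
independent of $\mu$ and has law $Q=\cN(0,I_d/(1+\varepsilon))$. Let $P=\cN(0,I_d)$ and, for
$z\in\R^d$, let $g(z)=\E\norm{\phi(\mu+z)-\mu}^2$. Then $\E\norm{\mu-m_\varepsilon}^2=\int g\,dQ$.
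Since $m$ is the best estimator based on $Y$, we also have
$\E\norm{\mu-m}^2\le\E\norm{\mu-\phi(Y)}^2=\int g\,dP$. By the Cauchy--Schwarz inequality,
\eqref{eq:pyth} is at most
\[
 \int g\Big(\frac{dP}{dQ}-1\Big)dQ\le\Big(\int g^2dQ\Big)^{1/2}
 \Big(\int\Big(\frac{dP}{dQ}\Big)^2dQ-1\Big)^{1/2}.
\]
We have $\mu-m_\varepsilon=(\mu-\bar Y)-\E[\mu-\bar Y\mid\bar Y]$, so Jensen's inequality gives
\[
 \int g^2dQ\le\E\norm{\mu-m_\varepsilon}^4\le16\,\E\norm{\mu-\bar Y}^4\le16d(d+2)\le48d^2 .
\]
A Gaussian integral gives
\[
 \int\Big(\frac{dP}{dQ}\Big)^2dQ=(1-\varepsilon^2)^{-d/2}\le(1-d\varepsilon^2)^{-1/2}
 \le1+d\varepsilon^2,
\]
where we used $d\varepsilon^2\le1/2$. The result follows since $\sqrt{48}\le7$.
\end{proof}

\begin{lemma}\label{lem:bayes}
Let $w_1,\dots,w_k$ be measurable maps from $\R^d$ to its unit ball, and let
$\Delta=\max_j|w_j(Y)^t(\mu-m)|$. Then
\[
 \E\Delta^2\le A_2:=43\,d^{3/4}\sqrt{\log 2k},\qquad
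 \E\Delta^4\le A_4:=Cd^{3/2}\log(ekd)\log(ed).
\]
\end{lemma}

\begin{proof}
Let $G=\max_j|w_j(Y)^t\xi'|$ and $\tilde G=G+\E[G\mid Y,Y']$. As $\xi'$ is independent of $Y$, the
moment bounds of (G1) apply to $G$, and $\norm{\tilde G}_{L^\kappa}\le2\norm G_{L^\kappa}$. We have
$\mu-m_\varepsilon=-(\xi'-\E[\xi'\mid Y,Y'])/\sqrt\varepsilon$, and the $w_j(Y)$ are functions of
the conditioning variables. Therefore
\begin{equation}\label{eq:split}
 \Delta\le\tilde G/\sqrt\varepsilon+\norm{m_\varepsilon-m}.
\end{equation}
By (G1) and Lemma~\ref{lem:drop},
$\norm\Delta_{L^2}\le4\sqrt{(\log 2k)/\varepsilon}+\sqrt{7\varepsilon}\,d^{3/4}$. The left side
does not depend on $\varepsilon$. Minimizing over $\varepsilon$ gives
$\E\Delta^2\le16\sqrt7\,d^{3/4}\sqrt{\log 2k}\le A_2$.

Now let $\kappa=2\log(ekd)$. Then $\norm{\tilde G}_{L^\kappa}\le2\sqrt{e\kappa}$, so that
$\P(\tilde G>x)\le e^{-\kappa}\le d^{-2}$ for $x=2e\sqrt{e\kappa}$. Given $t>0$, we apply
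\eqref{eq:split} with $\varepsilon=4x^2/t^2$. Markov's inequality and Lemma~\ref{lem:drop} yield
\[
 \P(\Delta>t)\le d^{-2}+\P(\norm{m_\varepsilon-m}>t/2)\le d^{-2}+112\,x^2d^{3/2}t^{-4}.
\]
In addition, $\Delta\le\norm{\xi-\E[\xi\mid Y]}$, so $\E\Delta^8\le Cd^4$ and
$\P(\Delta>t)\le Cd^4t^{-8}$. In $\E\Delta^4=\int_0^\infty4t^3\P(\Delta>t)\,dt$, we use the first
tail bound on $[1,d^{3/4}]$ and the second on $[d^{3/4},\infty)$. This gives
$\E\Delta^4\le1+Cd+Cx^2d^{3/2}\log d$, as required.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Give $\mu$ the prior $\cN(0,AI_d)$. The posterior is Gaussian with covariance $I_d/(1+1/A)$. On the
event $H\le t$, (G3) bounds the posterior probability of simultaneous coverage by
$\P(\gamma_\cM\le t\sqrt{1+1/A})$. Hence, under the joint law,
\[
 1-\alpha\le\P(H>t)+\P\big(\gamma_\cM\le t\sqrt{1+1/A}\big).
\]
If $H$ is constant, take $t=H$ and let $A\to\infty$. In general, if $t<K(X,\cM,2\alpha)$ and $A$ is
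large, the last probability is at most $1-2\alpha$. Then $\P(H>t)\ge\alpha$, and so
$\sup_\mu\E H\ge\alpha t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By rescaling we may take $\sigma=1$. What follows is the classical minimax argument, which we give
in full because the parameter set is not compact and the loss depends on the data. With
$N(y,u,x)=\max_j|w_j(y,u)^tx|$, define
\[
 \mathcal L(y,u,x)=\frac{N(y,u,x)^2}{A_2}+\frac{N(y,u,x)^4}{A_4}+\frac{\norm x^2}{d}.
\]
This is nonnegative, convex and continuous in $x$. For a measurable $f:\R^d\times\cU\to\R^d$, let
\[
 R_u(f,\mu)=\E_\mu\,\mathcal L\big(Y,u,f(Y,u)-\mu\big)\in[0,\infty].
\]
By Lemma~\ref{lem:bayes}, for each $u$ and each finitely supported prior, the posterior mean has
average risk at most $3$. It suffices to find $f$ such that $\sup_\mu R_u(f,\mu)\le3$ for
$\lambda$-almost every $u$.

Consider a finite family $\mathcal F$ of pairs $(\mu_i,E_i)$, with $\mu_i\in\R^d$ and
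$E_i\subset\cU$ measurable with $\lambda(E_i)>0$, that contains the pair $(0,\cU)$. Put
$R^i(f)=\lambda(E_i)^{-1}\int_{E_i}R_u(f,\mu_i)\,\lambda(du)$. We claim that for each $\eta>0$
some bounded $f$ satisfies $R^i(f)\le3+\eta$ for all $i$.

Suppose not. The set of vectors $(x_i)$ such that $x_i\ge R^i(f)$ for all $i$, for some bounded
$f$, is nonempty and convex, and it does not meet the open orthant $\{x:\max_ix_i<3+\eta\}$. By
separation, there is a probability vector $(t_i)$ with $\sum_it_iR^i(f)\ge3+\eta$ for all bounded
$f$. For each $u$, let $f(\cdot,u)$ be the posterior mean for the prior that gives $\mu_i$ a weight
proportional to $t_i\one\{u\in E_i\}/\lambda(E_i)$, with $f(\cdot,u)=0$ if all these weights
vanish. This $f$ is bounded and measurable, and
\[
 \sum_it_iR^i(f)\le3\int\sum_i\frac{t_i\one\{u\in E_i\}}{\lambda(E_i)}\,\lambda(du)=3 .
\]
This contradiction proves the claim.

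Let $\mathcal H$ be the Hilbert space of $\R^d$-valued functions that are square integrable for
$\cN(0,I_d)\otimes\lambda$. The functionals $R^i$ are well defined on $\mathcal H$, since the laws
$\cN(\mu,I_d)$ are equivalent. The set
$S_{\mathcal F,\eta}=\{f\in\mathcal H:\max_iR^i(f)\le3+\eta\}$ is nonempty and convex. It is
bounded because of the pair $(0,\cU)$ and the last term of $\mathcal L$. It is closed, by Fatou's
lemma along an almost everywhere convergent subsequence. Hence it is weakly compact. Any finite
intersection of such sets contains another one, so some $f$ belongs to all of them.

This $f$ satisfies $\int_ER_u(f,\mu)\,\lambda(du)\le3\lambda(E)$ for all $\mu$ and $E$. So there is
a $\lambda$-null set outside which $R_u(f,\mu)\le3$ for all $\mu\in\mathbb Q^d$. By Fatou's lemma,
$\mu\mapsto R_u(f,\mu)$ is lower semicontinuous, and the inequality extends to all $\mu\in\R^d$.
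We take $\hat\mu=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
For $r=\infty$, apply Markov's inequality to \eqref{eq:two}. Let $r<\infty$. We shall underestimate
the variance and regard the excess noise as part of the mean.

Put $V=\hat\sigma^2/\sigma^2$, $x=\sqrt{8/(\alpha r)}$, $b=\alpha^2/(16e)$ and
$E=\{|V-1|\le x,\ V\ge b\}$. Chebyshev's inequality and the Chernoff bound
$\P(V<b)\le(eb)^{r/2}$ give $\P(E^c)\le\alpha/2$. Let $\tilde\sigma^2$ be the largest integer power
of $1+x$ that does not exceed $\hat\sigma^2/(1+x)$. On $E$ we have
$V(1+x)^{-2}\le\tilde\sigma^2/\sigma^2\le1$, so that
\[
 0\le\eta:=1-\tilde\sigma^2/\sigma^2\le3x .
\]
For each of the countably many possible values of $\tilde\sigma$, take the estimator of
Theorem~\ref{thm:main} for that noise level. Let $\hat\mu$ be the one that corresponds to the
observed value.

Fix a value $u$ of $U$ for which $E$ holds and which lies outside the countably many exceptional
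null sets. We argue conditionally on $U=u$, and write $N(z)=\max_j|w_j(Y,u)^tz|$. We may represent
\[
 Y=\tilde\mu+\tilde\sigma\xi_2,\qquad\tilde\mu=\mu+\sigma\sqrt\eta\,\xi_1,
\]
with independent standard Gaussian vectors $\xi_1,\xi_2$. Applying \eqref{eq:two} conditionally on
$\tilde\mu$, we get $\norm{N(\hat\mu-\tilde\mu)}_{L^2}\le12\sigma d^{3/8}(\log 2k)^{1/4}$. Next,
regressing $\tilde\mu$ on $Y$ gives
\[
 \tilde\mu-\mu=\eta(Y-\mu)+\sigma\sqrt{\eta(1-\eta)}\,\xi_3,
\]
where $\xi_3$ is standard Gaussian and independent of $Y$. By (G1),
\[
 \norm{N(\tilde\mu-\mu)}_{L^2}\le3x\sigma\sqrt d+\sigma\sqrt{\min(\log 2k,d)}
 \le3x\sigma\sqrt d+\sigma(d\log 2k)^{1/4}.
\]
Thus $\norm{N(\hat\mu-\mu)}_{L^2}\le C_\alpha\sigma\Psi(d,k,r)$. Since
$\sigma\le\hat\sigma/\sqrt b$ on $E$, Markov's inequality shows that, for a larger $C_\alpha$, the
event $N(\hat\mu-\mu)>C_\alpha\hat\sigma\Psi(d,k,r)$ has conditional probability at most
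$\alpha/2$. Adding $\P(E^c)$ proves the first assertion. The second is the case $k=Js$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rip}]
The vectors $w_{M,i}$ do not change when the columns are rescaled, so we assume that
$\norm{X_i}=1$. For $t\in[1-\delta,1+\delta]$ we have $1/t\le(2-t)/(1-\delta^2)$. The matrix
$X_M^tX_M$ has its spectrum in this interval and ones on its diagonal, so the diagonal entries
$\norm{v_{M,i}}^2$ of its inverse are at most $1/(1-\delta^2)$. Hence
$a_{M,i}:=w_{M,i}^tX_i=1/\norm{v_{M,i}}$ lies in $[\sqrt{1-\delta^2},1]$, and
\[
 w_{M,i}=a_{M,i}X_i+\delta w'_{M,i}\qquad\text{with }\norm{w'_{M,i}}\le1 .
\]
Apply Theorem~\ref{thm:ci} at level $\alpha/2$ to the selected vectors $w'_{M,i}$, and estimate
$w_{M,i}^t\mu$ by $a_{M,i}X_i^tY+\delta(w'_{M,i})^t\hat\mu$. By (G1) and the Chernoff bound used
above, $\max_i|X_i^t(Y-\mu)|\le C_\alpha\hat\sigma\sqrt{\log 2p}$ with probability at least
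$1-\alpha/2$. A union bound concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Let $x=\delta/8$. If $\beta$ has at most $s$ nonzero entries, then
$\norm{X\beta-\beta}\le\tau\sqrt s\norm\beta=x\norm\beta$. In particular the column norms lie in
$[1-x,1+x]$. After normalization, the eigenvalues in the definition of $\delta(X,s)$ lie between
$(1-x)^2/(1+x)^2$ and its inverse, and hence within $4x/(1-x)^2\le\delta$ of $1$.

The stated vectors belong to the column space of $X_M$, which is spanned by $(e_j)_{j\in M}$, and
they satisfy $v_{M,i}^tX_j=\one\{i=j\}$ for $i,j\in M$. This characterizes them. Also
$\norm{v_{M,p}}^2=1+\tau^2|S|\le2$.

Taking $S=\{j<s:\xi_j<0\}$ gives
$2\gamma_{\cM_s}\ge\xi_p+\tau\sum_{j<s}\max(-\xi_j,0)$, so $\E\gamma_{\cM_s}\ge c\delta\sqrt s$.
The median of $\gamma_{\cM_s}$ is at least $\E\gamma_{\cM_s}-1$ by (G1), and it is also at least
$\Phi^{-1}(3/4)$. The bound on $K$ follows.
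\end{proof}

The lower bounds rest on the following construction. Let $\nu\ge1$ be an integer and let $q\ge2$ be
a power of two. Put $D=\sqrt{\nu\log q}$, and assume that $D^2\ge12$.

Let $\cC\subset\mathbb F_q^\nu$ be a linear code that is maximal among those whose nonzero words
have Hamming weight at least $\nu/8$. We recall the Gilbert--Varshamov argument. By maximality,
every word is at distance less than $\nu/8$ from $\cC$. A Hamming ball of that radius has at most
$2^{0.55\nu}q^{\nu/8}\le q^{3\nu/4}$ elements. Therefore
\[
 D^2/4\le\log|\cC|\le D^2 .
\]
To $\omega\in\cC$ we associate the set
$S_\omega=\{(i,\omega_i):i\le\nu\}\subset\{1,\dots,\nu\}\times\mathbb F_q$ and its indicator vector
$\one_\omega\in\R^{\nu q}$. For $\omega\ne\omega'$,
\begin{equation}\label{eq:code}
 \one_\omega^t\one_{\omega'}\le7\nu/8,\qquad
 \nu/4\le\norm{\one_\omega-\one_{\omega'}}^2\le2\nu .
\end{equation}
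A \emph{block} with amplitude $a>0$ is the experiment in which $\Omega$ is uniform on $\cC$ and one
observes $a\one_\Omega+\xi$ in $\R^{\nu q}$. We denote by $\pi(\omega)$ the posterior probability
that $\Omega=\omega$.

\begin{lemma}\label{lem:tie}
There is an amplitude $a$ with $D/\sqrt8\le a\sqrt\nu\le8D$ such that, for all $k\ge1$,
\[
 \P\Big(\frac1{4k}\le\pi(\Omega)\le\frac12\Big)\ge
 \rho:=\frac13\min\Big\{1,\frac{\log 2k}{12D}\Big\}.
\]
\end{lemma}

\begin{proof}
Translation by a codeword permutes both $\cC$ and the coordinates of $\R^{\nu q}$. So the law of
$\pi(\Omega)$ given $\Omega$ does not depend on $\Omega$, and we may take $\Omega$ to be the zero
word. With $z_\omega=\one_\omega-\one_0$, we then have
\[
 -\log\pi(\Omega)=F_a(\xi):=\log\sum_{\omega\in\cC}
 \exp\big(a\,z_\omega^t\xi-a^2\norm{z_\omega}^2/2\big).
\]
For $a>0$, the function $F_a$ is real analytic and not constant, so $F_a(\xi)$ has no atom. It
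follows that $\psi(a)=\P(F_a(\xi)\le\log2)$ is continuous on $(0,\infty)$.

If $F_a<\log 2$, then the posterior mode equals $\Omega$. The mutual information between $\Omega$
and the observation is at most $a^2\nu/2$. For $a^2\nu=D^2/8$, Fano's inequality gives
\[
 \psi(a)\le\frac{D^2/16+\log2}{D^2/4}<\frac12 .
\]
For $a^2\nu=64D^2$, the subadditivity of the square root and \eqref{eq:code} give
\[
 \E\big[e^{F_a/2}-1\big]\le\sum_{\omega\ne0}e^{-a^2\norm{z_\omega}^2/8}
 \le e^{D^2-a^2\nu/32}\le e^{-12}.
\]
As $F_a\ge0$, Markov's inequality shows that $\psi(a)>1/2$. Hence $\psi(a)=1/2$ for some $a$ in the
stated range. For this $a$, the function $F_a$ is Lipschitz with constant $a\sqrt{2\nu}\le12D$. By
(G2),
\[
 \P(\log2<F_a\le\log 4k)\ge\Phi\Big(\frac{\log 2k}{12D}\Big)-\frac12\ge\rho,
\]
since $\Phi(t)-1/2\ge\min(t,1)/3$ for $t\ge0$.
\end{proof}

Now consider $B$ independent blocks with this amplitude, with codewords $\Omega_b$ and posteriors
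$\pi_b$. To a pair $(b,\omega)$ we attach the target
\[
 \theta_{b,\omega}=\nu^{-1/2}\one_\omega^t(a\one_{\Omega_b}).
\]
We select the $k$ pairs $(b,\omega)$ with the largest values of $\pi_b(\omega)$ among those with
$\pi_b(\omega)\le1/2$. Equal values are ranked in a fixed order, and pairs are repeated if fewer
than $k$ are available.

\begin{lemma}\label{lem:blocks}
Consider any intervals for the $k$ selected targets. They may depend on the $B$ blocks and on
additional independent randomness. Let $E$ be the event that they all have length at most $D/25$
and all contain their targets.
\begin{enumerate}
\item[(i)] If $B=1$, then $\P(E^c)\ge\rho/5$.
\item[(ii)] If $B=\lceil6/\rho\rceil$, then $\P(E^c)\ge1/5$. Consequently, if the intervals have
simultaneous coverage at least $9/10$, their largest half-length has expectation at least $D/500$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_b$ be the sum of those masses $\pi_b(\omega)$ that lie in $[1/(4k),1/2]$, and let
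$T=\sum_bT_b$. The $T_b$ are independent, take values in $[0,1]$, and satisfy $\E T_b\ge\rho$ by
Lemma~\ref{lem:tie}. Let $t_b$ be the posterior mass of the set of codewords selected in block $b$.
Either all the pairs counted in $T$ are selected, or $k$ distinct pairs of mass at least $1/(4k)$
are selected. Thus $\sum_bt_b\ge\min(T,1/4)$.

Condition on all the observations, and suppose that the intervals have length at most $D/25$. By
\eqref{eq:code}, $\theta_{b,\omega}$ equals $a\sqrt\nu$ if $\Omega_b=\omega$, and otherwise it is
smaller by at least $a\sqrt\nu/8>D/25$. Consider block $b$. If the interval of some selected pair
$(b,\omega)$ contains $a\sqrt\nu$, it covers its target only if $\Omega_b=\omega$, which has
posterior probability at most $1/2$. If none does, coverage requires that $\Omega_b$ is not among
the selected codewords, which has posterior probability $1-t_b$. The $\Omega_b$ are independent
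under the posterior. So the posterior probability of $E$ is at most
\[
 \prod_b\big(1-\min(t_b,1/2)\big)\le\exp\big(-\min(T,1/4)\big).
\]
This bound also holds, trivially, when some interval is longer than $D/25$.

If $B=1$, then $T\le1$ and $1-\exp(-\min(T,1/4))\ge(1-e^{-1/4})T\ge T/5$, which gives (i). If
$B\rho\ge6$, then
\[
 \P(T<1/4)\le e^{1/4}\,\E e^{-T}\le\exp\big(1/4-6(1-1/e)\big)\le0.03,
\]
so $\P(E^c)\ge0.97(1-e^{-1/4})\ge1/5$. If coverage fails with probability at most $1/10$, then some
interval is longer than $D/25$ with probability at least $1/10$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A constant rule has $L\ge c$, by Proposition~\ref{prop:universal} with a single model and
$\alpha=1/10$. So we only need to treat the cases where the expression in the bound exceeds a large
absolute constant.

\emph{Embedding the blocks.} Take $k=J$ and $B=\lceil6/\rho\rceil\le C(1+D/\log 2J)$. Let $h\ge2$
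be a power of two such that
\begin{equation}\label{eq:fit}
 h\nu/2\le s-1,\qquad(2B+h)\nu q\le p-1 .
\end{equation}
Consider $\lceil B/(h-1)\rceil$ disjoint groups of $h$ coordinates, which make $B'\le2B+h$
coordinates in all. On each group, take the $h-1$ nonconstant rows of the Sylvester--Hadamard
matrix of order $h$, divided by $\sqrt h$. This provides orthonormal vectors
$f_1,\dots,f_B\in\R^{B'}$, each orthogonal to the indicator of every group. Let $A_b$ be the set of
the $h/2$ positive coordinates of $f_b$. Then $2\one_{A_b}-\sqrt hf_b$ is the indicator of a group,
so that $\one_{A_b}^tf_{b'}=(\sqrt h/2)\one\{b=b'\}$.

Identify $\R^{B'}\otimes\R^{\nu q}$ with a set of coordinates among the first $p-1$. Define a prior
by
\[
 \mu=\sum_{b\le B}f_b\otimes a\one_{\Omega_b},
\]
with zeros in the other coordinates. The components of $Y$ in the subspaces $f_b\otimes\R^{\nu q}$
are $B$ independent blocks, and the rest of $Y$ is independent noise. If $(b,\omega)$ is the $j$-th
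selected pair, let
\[
 \hat M_j=S\cup\{p\},\qquad S=A_b\times S_\omega .
\]
Then $|S|=h\nu/2\le s-1$ and $\one_S^t\mu=(\sqrt{h\nu}/2)\,\theta_{b,\omega}$. By
Lemma~\ref{lem:design}, $w_{\hat M_j,p}^t\mu$ equals $\theta_{b,\omega}$ times a known constant of
absolute value at least $\tau\sqrt{h\nu}/4$. Valid intervals have coverage at least $9/10$ under
the prior, so Lemma~\ref{lem:blocks}(ii) yields
\begin{equation}\label{eq:generic}
 L(X;\hat M_1,\dots,\hat M_J)\ge c\,\delta\sqrt{h\nu/s}\;D .
\end{equation}

\emph{Proof of (a).} Let $q=2$ and $\nu=\lfloor c_0\min\{s,(p\log 2J)^{2/3}\}\rfloor$, where
$c_0\le1/8$ is a small absolute constant. We may assume that the minimum is so large that
$D^2\ge12$. Let $h$ be the largest power of two with $h\nu\le s/4$. Then $h\ge2$ and $h\nu>s/8$.
Moreover
\[
 (2B+h)\nu q\le C\big(\nu+\nu^{3/2}/\log 2J\big)+s/2\le2Cc_0p+p/2\le p-1
\]
if $c_0$ is small enough. So \eqref{eq:fit} holds, and \eqref{eq:generic} gives (a).

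\emph{Proof of (b).} Here $J=1$ and $B\le CD$. It is enough to obtain each of the two terms with
some rule, and to keep the rule with the larger value of $L$.

Let $x=p/s^{3/2}\ge1$. If $x$ is below a large absolute constant, the second term follows from (a).
Otherwise take $\nu=s-1$ and $h=2$, and let $q$ be the largest power of two not exceeding
$\sqrt x$. Then $D^2\ge12$, and $(2B+h)\nu q\le Cs^{3/2}\sqrt{x\log x}\le p-1$. So \eqref{eq:fit}
holds, and \eqref{eq:generic} gives $L\ge c\delta\sqrt{s\log(ex)}$.

For the first term we may assume that $p$ is large. Take $\nu=1$ and $h=2$, and let $q$ be the
largest power of two not exceeding $\sqrt p$. Again $D^2\ge12$ and \eqref{eq:fit} holds. The set
$S$ is now a singleton $\{j\}$, and $w_{\hat M,j}^t\mu=\mu_j=\theta_{b,\omega}/\sqrt2$ by
Lemma~\ref{lem:design}. Lemma~\ref{lem:blocks}(ii) gives $L\ge cD\ge c\sqrt{\log p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quartic}]
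For $d<36$, take a fixed unit contrast. Its minimax quadratic risk is $1$, so its minimax quartic
risk is at least $1$. For $d\ge36$, use one block with $q=2$ and $\nu=\lfloor d/2\rfloor$, so that
$D^2\ge12$ and $D^2\asymp d$. Let the $w_j$ be the unit vectors $\nu^{-1/2}\one_\omega$ for the $k$
selected codewords. Lemma~\ref{lem:blocks}(i), applied to the intervals $\hat\theta_j\pm D/50$,
shows that the average risk under the prior is at least
$(D/50)^4\rho/5\ge c\min\{d^2,d^{3/2}\log 2k\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
In (i), the upper bound follows from Theorem~\ref{thm:ci} with $d,s\le p$, and from Scheff\'e's
intervals, whose half-length is the $(1-\alpha)$-quantile of $\norm\xi$. The lower bound is
Theorem~\ref{thm:lower}(a) with $s=p$ and $\delta=1/2$. In (ii), the upper bound is \eqref{eq:BBN},
and the lower bound is Theorem~\ref{thm:lower}(b) together with $p/s^{3/2}\ge p^{3\eta/2}$. In
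(iii), Theorem~\ref{thm:ci} gives $L(X;\hat M)\le C_\alpha p^{3/8}(\log p)^{1/4}$, while
Lemma~\ref{lem:design} gives $K(X,\cM_s,\alpha)\ge c\,p^{3/8+\eta/2}$.
\end{proof}

\end{document}
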